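\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}

\title{Minimax estimation of the norm of a sparse vector\\ under unknown correlations and unknown noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-sparse vector in $\R^d$ is observed in Gaussian noise whose level and correlations are unknown. We find the minimax rate of estimating its $\ell_2$-norm in quadratic risk, for every $s\le d$ and every bound $\rho$ on the Frobenius norm of the correlation matrix. For $\rho^2\ge 2d$ we also find the optimal dependence on the confidence level. When $s/d$ is bounded away from one, a single estimator, tuned only by $s$, attains all these rates. This removes the restrictions in a theorem of Wang, Yang and Tsybakov. When $s/d\to1$, a new rate appears. If $s$ is unknown too, then at a fixed confidence level adaptation is possible in the sparse regime $s\le\rho$ and impossible over the whole range.
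\end{abstract}

\noindent\emph{Keywords:} adaptive estimation, correlated noise, minimax quantiles, sparsity, unknown noise level.

\section{Introduction}

We observe
\begin{equation}\label{model}
Y=\theta+\sigma\varepsilon,\qquad \varepsilon\sim\cN(0,\Sigma),
\end{equation}
where $\theta\in\R^d$ has at most $s$ non-zero entries, and we wish to estimate $\|\theta\|_2$. The diagonal of $\Sigma$ is known. Its other entries and the noise level $\sigma>0$ are not. For $\sqrt d\le\rho\le d$, let
\[
\Theta(s,d,\rho)=\{(\theta,\Sigma):\ \|\theta\|_0\le s,\ \|\Sigma\|_F\le\rho,\ \Sigma_{ii}=1\text{ for all }i\},
\]
and for $s,\rho>0$ put
\[
\phi^*(s,\rho)=\begin{cases}s\log(e\rho/s),& s\le\rho\quad\text{(sparse regime)},\\ s/\log(es/\rho),& s>\rho\quad\text{(dense regime)}.\end{cases}
\]

For $\Sigma=I$ and known $\sigma$, the problem was solved by Collier, Comminges and Tsybakov \cite{CCT}. For $\Sigma=I$ and unknown $\sigma$, Comminges, Collier, Ndaoud and Tsybakov \cite{CCNT} showed that the minimax quadratic risk is of order $\sigma^2\phi^*(s,\sqrt d)$ when $s/d$ is small. Kotekal and Gao \cite{KG} extended the underlying bound on variance estimation to $s<d/2$. Other targets under dependence are studied in \cite{KG2} (the vector $\theta$, under equicorrelation) and \cite{HZ} (the prior distribution of its entries).

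The closest work, and to our knowledge the best result for general $\Sigma$, is by Wang, Yang and Tsybakov \cite[Theorems 6--8]{WYT}. They prove a lower bound of order $\sigma^2\phi^*(s,\rho)$ on $\Theta(s,d,\rho)$ and match it in quadratic risk in the dense regime. In the sparse regime their risk bound has this order only if the smallest eigenvalue of $\Sigma$ is bounded below and $\|\Sigma\|_F^2\lesssim sd$. Otherwise they obtain the rate with probability $1-\eta$, up to an unspecified factor $c_\eta$, using an estimator that depends on $\eta$. All their norm estimators need $\rho$ as an input. The analysis assumes that $s/d$ is below a small constant and that the diagonal entries of $\Sigma$ are of the same order.

We remove these restrictions. With $\delta=1-s/d$, we prove that for all $1\le s\le d$ and $\sqrt d\le\rho\le d$,
\begin{equation}\label{mainrate}
\inf_{\hat T}\ \sup_{(\theta,\Sigma)\in\Theta(s,d,\rho)}\ \sup_{\sigma>0}\ \frac{\E(\hat T-\|\theta\|_2)^2}{\sigma^2}\asymp\min\Big\{\frac{\phi^*(s,\rho)}{\delta^2},\,d\Big\}.
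\end{equation}
Thus $\phi^*$ is the minimax rate in quadratic risk with no condition on the spectrum, as long as $s/d$ stays away from one. The factor $\delta^{-2}$ appears to be new even for $\Sigma=I$. For $\delta$ bounded below, we construct one estimator, not depending on $\rho$, $\sigma$ or $\eta$, whose squared error is at most
\[
C\sigma^2\big\{\phi^*(s,\rho)+(s\wedge\rho)\log(1/\eta)\big\}
\]
with probability $1-\eta$. We show that both terms are necessary when $\rho^2\ge2d$. The upper bounds extend to arbitrary diagonals. We then ask whether the last tuning parameter, $s$, can be removed. At a fixed confidence level it can in the sparse regime, but it cannot once the dense regime is included.

Our estimators use no preliminary estimate of $\rho$. We build nested sets whose diameters are known in advance, and take a point common to all the non-empty ones. The unknown $\rho$ only determines how many of the sets contain the truth. This is a form of Lepski's method \cite{Lepski} in which the bias is known and the stochastic error is not.

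Section~\ref{sec:sigma} treats the noise level, Section~\ref{sec:norm} contains the main results, and Section~\ref{sec:adapt} deals with unknown sparsity. The proofs are in Section~\ref{sec:proofs}.

\paragraph{Notation.} For a covariance matrix $\Sigma\ne0$, let
\[
w_i=\Sigma_{ii},\qquad D=\sum_i w_i,\qquad k=k_s=\text{the sum of the $s$ largest }w_i,\qquad \delta=1-k/D.
\]
For a unit diagonal, $D=d$ and $k=s$. In the upper bounds, $\rho$ is any number with $\|\Sigma\|_F\le\rho\le D$, for instance $\|\Sigma\|_F$ itself. We write $X_i=Y_i/\sqrt{w_i}=\mu_i+\sigma\xi_i$, where the $\xi_i$ are standard normal with correlations $\tilde\Sigma_{ij}$. Indices with $w_i=0$ are omitted from sums weighted by $w_i$. The support of $\theta$ is $S$, $Z$ is a standard normal variable, and $K(y)=(1-|y|)_+$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are absolute unless a subscript says otherwise. We set $1/0=\infty$.

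\section{Estimating the noise level}\label{sec:sigma}

Suppose that $\delta>0$. Define
\[
\hat\varphi(u)=\frac1D\sum_iw_i\cos(uX_i),\qquad \hat\varphi_t(u)=e^{tu^2/2}\hat\varphi(u).
\]
For $t=\sigma^2$, the mean of $\hat\varphi_t$ is the real part of the characteristic function of a law with an atom of mass at least $\delta$ at zero. It is therefore at most $1$. Its averages against $K$ are at least $\delta$, because $K$ has a non-negative Fourier transform. Such averages were used in \cite{Jin,CV} to estimate the number of zero means. We use the two constraints to locate $\sigma^2$.

Let $\tau=\delta(1-\delta)/4$. For $u>0$, let $\mathcal V(u)$ be the set of $t\ge0$ such that, for all $v\in(0,u]$,
\begin{equation}\label{V}
\int K(y)\big(\hat\varphi_t(vy)-1\big)_+dy\le\tau\qquad\text{and}\qquad\int K(y)\hat\varphi_t(vy)\,dy\ge\delta-\tau .
\end{equation}
These sets are closed, decrease in $u$, and contain $0$ for small $u$. They are bounded by \eqref{diamV} below. Hence the non-empty ones have a common point, and we let $\hat\sigma^2$ be the smallest such point. Put
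\[
\psi_x=\frac{k}{\delta^2\log(1+\delta^2k/\rho)}+\frac{\rho x}{\delta^3}.
\]

\begin{theorem}\label{thm:sigma}
If $\|\theta\|_0\le s$, $\delta>0$ and $x\ge1$, then $|\hat\sigma^2-\sigma^2|\le C\sigma^2\psi_x/D$ with probability at least $1-e^{-x}$.
\end{theorem}

For a unit diagonal and $\delta$ bounded below, this is the rate of \cite[Theorem 5]{WYT}. Here it holds with exponential tails and without knowledge of the Frobenius norm.

\section{Estimating the $\ell_2$-norm when the noise level and the Frobenius norm are unknown}\label{sec:norm}

Let $W=\sigma^2\|\varepsilon\|_2^2$ be the realized noise energy. Since $\|Y\|_2^2-W=\|\theta\|_2^2+2\sigma\theta^\top\varepsilon$, it is enough to estimate $W$.

Let $f(y)=\int K(a)(y-2-a)_+\,da$. This is a convex $C^2$ function, equal to $0$ for $y\le1$ and to $y-2$ for $y\ge3$. For $b>0$ and $t\ge0$ set
\[
f_b(z)=bf(z^2/b),\qquad m_b(t)=\E f_b(\sqrt t\,Z),\qquad T_b(t)=\sum_iw_i\big(X_i^2-f_b(X_i)\big)+Dm_b(t).
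\]
Thus $T_b(t)$ is a sum of truncated squares, corrected by what the truncation removes on average when the noise variance is $t$. Call $b$ dyadic if $b\in2^{\mathbb Z}$. For dyadic $b$ define
\[
\mathcal W(b)=\big\{\omega\in\R:\ \text{there is } t\in[0,b]\text{ with }|T_{b'}(t)-\omega|\le3kb'\text{ for all dyadic }b'\ge b\big\}.
\]
These sets are compact and increase in $b$. They are non-empty for $b\ge\max_iX_i^2$ (take $t=0$). Let $\tilde W$ be the smallest point common to all the non-empty ones. If $\delta>0$, let $\hat W$ be the projection of $D\hat\sigma^2$ onto the interval $[\tilde W-400k\hat\sigma^2,\ \tilde W+400k\hat\sigma^2]$. Our estimators are
\[
\tilde N=(\|Y\|_2^2-\tilde W)_+^{1/2},\qquad \hat N=(\|Y\|_2^2-\hat W)_+^{1/2}.
\]
They use only $Y$, $s$ and the diagonal of $\Sigma$.

\begin{theorem}\label{thm:upper}
Let $\Sigma\neq0$ be any covariance matrix, $\|\theta\|_0\le s$, $\sigma>0$ and $x\ge1$. With probability at least $1-e^{-x}$,
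\begin{equation}\label{up1}
(\tilde N-\|\theta\|_2)^2\le C\sigma^2\big\{k\log(e+\rho/k)+(k\wedge\rho)x\big\},
\end{equation}
and, if $\delta>0$,
\begin{equation}\label{up2}
(\hat N-\|\theta\|_2)^2\le C\sigma^2\min\Big\{\psi_x,\ \delta^{-4}\big(\phi^*(k,\rho)+(k\wedge\rho)x\big)\Big\}.
\end{equation}
\end{theorem}

Since $k\wedge\rho\le\phi^*(k,\rho)$, integrating \eqref{up2} gives
\[
\E(\hat N-\|\theta\|_2)^2\le C\delta^{-4}\sigma^2\phi^*(k,\|\Sigma\|_F).
\]
In the setting of \cite{WYT} we have $c_*\le w_i\le1$ and $s\le\alpha d$. Then $c_*s\le k\le s$ and $\delta\ge c_*(1-\alpha)$. So $\hat N$ has quadratic risk of order $\sigma^2\phi^*(s,\|\Sigma\|_F)$ in both regimes, for every fixed $\alpha<1$, and for singular $\Sigma$ as well.

To state optimality at a given confidence level we use minimax quantiles, as in \cite{MVS}. Let $R_x=R_x(s,d,\rho)$ be the infimum of all $R$ for which some estimator $\hat T$ satisfies
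\[
\Prob\big((\hat T-\|\theta\|_2)^2>\sigma^2R\big)\le e^{-x}\qquad\text{for all }(\theta,\Sigma)\in\Theta(s,d,\rho),\ \sigma>0.
\]

\begin{theorem}\label{thm:minimax}
Let $1\le s\le d$, $\sqrt d\le\rho\le d$ and $\delta=1-s/d$.
\begin{enumerate}
\item[(i)] The minimax quadratic risk is given by \eqref{mainrate}.
\item[(ii)] There is an absolute constant $x_0$ such that, if $\rho^2\ge2d$ and $x\ge x_0$, then
\[
R_x\asymp\min\Big\{\frac{\phi^*(s,\rho)}{\delta^2}+\frac{(s\wedge\rho)x}{\delta^3},\ d+\rho x\Big\}.
\]
\end{enumerate}
Each rate is attained by $\hat N$ or by $\tilde N$. If $\delta$ is bounded below, $\hat N$ attains all of them, with constants depending on that bound.
\end{theorem}

For $s\ge d/2$, part (i) shows that the trivial risk $\sigma^2d$ can be improved in order if and only if $\delta^2\log(ed/\rho)\to\infty$. When $\delta\to0$, the choice between $\hat N$ and $\tilde N$ does use $\rho$ and $x$. Some condition such as $\rho^2\ge2d$ is needed in (ii). Indeed, $\rho^2=d$ forces $\Sigma=I$, and then the estimator $\|Y\|_2$ gives $R_x\lesssim d+x$.

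\section{Estimating the $\ell_2$-norm when the sparsity is also unknown}\label{sec:adapt}

Define
\[
\rho_4=\Big(\sum_{i,j}w_iw_j\tilde\Sigma_{ij}^4\Big)^{1/2}\le\|\Sigma\|_F .
\]
It turns out that a single observation reveals the order of $\rho_4$, up to an additive error $O(k)$. Fix $\eta\in(0,1)$. Let $\hat v$ be a median of the $X_i^2$ with weights $w_i$, and set
\[
\hat\rho=D\,\big|\hat\varphi(2\hat u)-\hat\varphi(\hat u)^4\big|,\qquad \hat u=u_\eta/\sqrt{\hat v}.
\]
For $j=1,\dots,d$, let $\tilde W_j$ be the statistic $\tilde W$ tuned to sparsity $j$. Let $J_j$ be the closed interval with center $\tilde W_j$ and radius $A_\eta\hat v\,k_j\log(e+\hat\rho/k_j)$. Take the smallest $\hat s$ such that $\bigcap_{j\ge\hat s}J_j$ is non-empty, let $\bar W$ be the left endpoint of this intersection, and put $\bar N_\eta=(\|Y\|_2^2-\bar W)_+^{1/2}$.

\begin{theorem}\label{thm:adapt}
There are constants $u_\eta,A_\eta,C_\eta>0$, depending only on $\eta$, such that the following holds. If $\|\theta\|_0\le s$ and $k=k_s\le D/4$, then with probability at least $1-\eta$,
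\[
(\bar N_\eta-\|\theta\|_2)^2\le C_\eta\sigma^2k\log(e+\rho_4/k).
\]
\end{theorem}

In the sparse regime this gives the conclusion of \cite[Theorems 7 and 8(ii)]{WYT} with neither $s$ nor $\rho$ known. The bound can also be smaller than theirs. For example, take a unit diagonal, all correlations equal to $d^{-1/4}$, and $s\asymp\sqrt d$. The bound is then of order $\sigma^2s$ instead of $\sigma^2s\log d$.

In the dense regime Theorem~\ref{thm:adapt} loses a logarithmic factor. A power of the logarithm must be lost, even when $\sigma$ is known.

\begin{theorem}\label{thm:noadapt}
There are absolute constants $c,C,\eta_0>0$ such that, for $\sigma=1$ and all large $d$,
\[
\inf_{\hat T}\ \sup\ \Prob\Big((\hat T-\|\theta\|_2)^2>\frac{c\,d}{(\log d)^{3/4}}\Big)\ge\eta_0,
\]
where the supremum is over $\Theta(d/4,d,\sqrt d)\cup\Theta(Cd/\log d,d,d)$.
\end{theorem}

The minimax rates on these two classes are $d/\log d$ and $d\log\log d/\log d$. So no estimator is rate optimal on both, either at a fixed level $\eta<\eta_0$ or in quadratic risk. We do not determine the exact price of adaptation in this regime.

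The proofs of Theorems~\ref{thm:adapt} and~\ref{thm:noadapt} draw on two observations from large-scale inference \cite{Efron,SS}. Correlation acts on the empirical distribution of the noise through its Hermite coefficients, the second of which is a change of scale. Correlation can also make noise resemble signal.

\section{Proofs}\label{sec:proofs}

\subsection{Two auxiliary lemmas}

The first lemma is an instance of second-order Gaussian concentration, cf.\ \cite{AW}.

\begin{lemma}\label{lem:conc}
Let $(\sqrt{w_i}\zeta_i)_i\sim\cN(0,\Gamma)$, where $\|\Gamma\|_F\le\rho$ and $\lambda_{\max}(\Gamma)\le\lambda$. Let $f_i\in C^2(\R)$ satisfy $|f_i''|\le M$. Put $F=\sum_iw_if_i(\zeta_i)$ and $B^2=\sum_iw_i(\E f_i'(\zeta_i))^2$. Then, for $p\ge2$,
\[
\|F-\E F\|_{L^p}\le C\big(\sqrt{p\lambda}\,B+M\sqrt p\,\rho+Mp\lambda\big).
\]
If $B=0$, then also $\mathbf{Var}\,F\le\rho^2\max_i\E f_i''(\zeta_i)^2$.
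\end{lemma}

\begin{proof}
Write $(\sqrt{w_i}\zeta_i)_i=\Gamma^{1/2}g$ with $g$ standard normal, and regard $F$ as a function of $g$. Then
\[
\nabla F=\Gamma^{1/2}\big(\sqrt{w_i}f_i'(\zeta_i)\big)_i,\qquad\nabla^2F=\Gamma^{1/2}\,\mathrm{diag}\big(f_i''(\zeta_i)\big)\,\Gamma^{1/2}.
\]
Two applications of the Gaussian Poincar\'e inequality give
\[
\mathbf{Var}\,F\le\E\|\nabla F\|_2^2\le\lambda B^2+\sum_{i,j}\Gamma_{ij}^2\,\E[f_i''(\zeta_i)f_j''(\zeta_j)]\le\lambda B^2+\rho^2\max_i\E f_i''(\zeta_i)^2 .
\]
The function $\|\nabla F\|_2$ is $M\lambda$-Lipschitz, so its $L^p$ norm is at most $\sqrt\lambda B+M\rho+C\sqrt p\,M\lambda$. It remains to use the Maurey--Pisier inequality $\|F-\E F\|_{L^p}\le C\sqrt p\,\|\,\|\nabla F\|_2\|_{L^p}$, see \cite{Pisier}.
\end{proof}

\begin{lemma}\label{lem:tv}
Let $P,Q$ be laws on $\R$ with second moments at most $C_0$, and let $n\ge2$. Suppose that their characteristic functions are bounded in modulus by $e^{-3u^2/8}$ and agree for $|u|\le\pi\sqrt{\log n}$. Then $\mathrm{TV}(P^{\otimes n},Q^{\otimes n})\le(C+C_0)/n$.
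\end{lemma}

\begin{proof}
By Fourier inversion, the two densities differ by at most $Cn^{-3}$ everywhere. Each law gives mass at most $C_0n^{-2}$ to the complement of $[-n,n]$. Hence $\mathrm{TV}(P,Q)\le(C+C_0)n^{-2}$, and total variation is subadditive over products.
\end{proof}

\subsection{Proof for Section~\ref{sec:sigma} (Theorem~\ref{thm:sigma})}

\paragraph{The diameter of $\mathcal V(u)$.} Let $t<t'$ belong to $\mathcal V(u)$, and put $a=(t'-t)u^2$. Then
\[
\hat\varphi_t(uy)=e^{-ay^2/2}\hat\varphi_{t'}(uy)\le e^{-ay^2/2}+(\hat\varphi_{t'}(uy)-1)_+ .
\]
By \eqref{V}, $I(a):=\int K(y)e^{-ay^2/2}dy\ge\delta-2\tau=\delta(1+\delta)/2$. The function $I$ is strictly decreasing, $I(a)=1-a/12+O(a^2)$ near zero, and $I(a)\le\sqrt{2\pi/a}$. Hence $I(a)^{-2}\ge1+ca$ for all $a>0$. It follows that $ca\le4\delta^{-2}(1+\delta)^{-2}-1\le12(1-\delta)/\delta^2$, that is,
\begin{equation}\label{diamV}
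\operatorname{diam}\mathcal V(u)\le\frac{Ck}{D\delta^2u^2}.
\end{equation}

\paragraph{Coverage.} By scaling, take $\sigma=1$. Let $p=2x$ and
\[
L=c_0\min\Big\{\log\Big(1+\frac{\delta^2k}{\rho}\Big),\ \frac{\delta k}{\rho x}\Big\},\qquad\lambda=\delta\rho e^{-L},
\]
where $c_0\le1/4$ is a small absolute constant. We show that $1\in\mathcal V(\sqrt L)$ with probability at least $1-e^{-p}$. On this event $\hat\sigma^2\in\mathcal V(\sqrt L)$ too, and \eqref{diamV} proves the theorem.

We treat the leading principal components of the noise as part of the signal. Write $\Sigma=\Gamma'+\Gamma$, where $\Gamma'$ is the part of the spectral decomposition with eigenvalues above $\lambda$. Accordingly $\xi=a+\zeta$, where $(\sqrt{w_i}a_i)_i\sim\cN(0,\Gamma')$ and $(\sqrt{w_i}\zeta_i)_i\sim\cN(0,\Gamma)$ are independent. Let $\beta_i=\E a_i^2\le1$ and $A=\sum_iw_ia_i^2$. Then $\E A=\operatorname{tr}\Gamma'\le\rho^2/\lambda$, and $\|A\|_{L^p}\le\E A+Cp\rho$ by Lemma~\ref{lem:conc}.

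The choice of $L$ and the inequality $\sqrt{1+y}\,\log(1+y)\le y$ give $Lp\rho\le2c_0\delta k$ and $Le^{2L}\rho\le c_0\delta^2k$. Therefore
\begin{equation}\label{small}
Le^Lp\lambda\le2c_0\delta^2k,\qquad Le^L\,\E A+Le^{L/2}\sqrt p\,\rho+L\|A\|_{L^p}\le Cc_0\delta k.
\end{equation}
Define
\[
G(z)=\sum_{i\notin S}w_i+\sum_{i\in S}w_i\cos(z(\mu_i+a_i)),\qquad\mathcal E(z)=D\hat\varphi_1(z)-G(z).
\]
The conditional mean $\E[D\hat\varphi_1(z)\mid a]=\sum_iw_ie^{z^2\beta_i/2}\cos(z(\mu_i+a_i))$ differs from $G(z)$ by at most $z^2e^{z^2/2}\E A+z^2A$. Given $a$, apply Lemma~\ref{lem:conc} to $f_i(y)=e^{z^2/2}\cos(z(\mu_i+a_i+y))$. Here $M=z^2e^{z^2/2}$ and
\[
B^2\le z^2e^{z^2}\sum_iw_i\sin^2(z(\mu_i+a_i))\le z^2e^{z^2}(k+z^2A).
\]
For $0\le z\le\sqrt L$, these bounds and \eqref{small} yield
\begin{align*}
\|\mathcal E(z)\|_{L^p}&\le\frac{Cz}{\sqrt L}\Big[\sqrt{Le^Lp\lambda\,(k+L\|A\|_{L^p})}+Le^{L/2}(\sqrt p\,\rho+p\lambda+\E A)+L\|A\|_{L^p}\Big]\\
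&\le C\sqrt{c_0}\,\delta k\,\frac z{\sqrt L}.
\end{align*}
By the inequalities of Minkowski and Markov, if $c_0$ is small enough then, with probability at least $1-e^{-p}$,
\[
\sup_{0<v\le\sqrt L}\int K(y)|\mathcal E(vy)|\,dy\le2\int_0^{\sqrt L}|\mathcal E(z)|\,\frac{dz}z\le\frac{\delta k}4=\tau D.
\]
Finally, $G\le D$ and $\int K(y)G(vy)\,dy\ge\sum_{i\notin S}w_i\ge\delta D$. So \eqref{V} holds for $t=1$ and all $v\le\sqrt L$. \qed

\subsection{Proofs for Section~\ref{sec:norm}}

\subsubsection{Proof of Theorem~\ref{thm:upper}}

For any real $\omega$,
\begin{equation}\label{convert}
\Big|(\|Y\|_2^2-\omega)_+^{1/2}-\|\theta\|_2\Big|\le|\omega-W|^{1/2}+\frac{2\sigma|\theta^\top\varepsilon|}{\|\theta\|_2},
\end{equation}
where the last term is zero if $\theta=0$. The variable $\theta^\top\varepsilon/\|\theta\|_2$ is centered normal with variance at most $\lambda_{\max}(\Sigma_{S,S})\le k\wedge\rho$. So we only need to bound $|\tilde W-W|$ and $|\hat W-W|$. We begin with a deterministic statement. Put
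\[
\Delta_b(t)=\sum_iw_if_b(\sigma\xi_i)-Dm_b(t).
\]

\begin{lemma}\label{lem:det}
Let $\|\theta\|_0\le s$, $b>0$ and $t\in[0,b]$. If $|\Delta_{b'}(t)|\le kb'$ for all dyadic $b'\ge b$, then $|\tilde W-W|\le200kb$.
\end{lemma}

\begin{proof}
After rounding $b$ up, it suffices to prove the bound $100kb$ for dyadic $b$. We have $0\le z^2-f_{b'}(z)\le2b'$ for all $z$, and $X_i=\sigma\xi_i$ off $S$. Hence $|T_{b'}(t)-W|\le2kb'+|\Delta_{b'}(t)|$. So $W\in\mathcal W(b)$, and therefore $\tilde W\in\mathcal W(b)$. It remains to bound the diameter of this set.

For $r>0$,
\[
m_b'(r)=\E[Z^2f'(rZ^2/b)]=\int K(a)\,\Prob\big(\chi_3^2>(2+a)b/r\big)\,da.
\]
The $\chi^2_3$ law is log-concave, so for $y\ge1$ we have $\Prob(\chi_3^2>2y)\le\Prob(\chi^2_3>y)^2\le0.81\,\Prob(\chi_3^2>y)$. Thus $0\le m_{2b}'\le0.81\,m_b'$ on $(0,b]$.

Let $\omega_1,\omega_2\in\mathcal W(b)$, with corresponding $t_1,t_2\in[0,b]$. Put $H(b')=T_{b'}(t_1)-T_{b'}(t_2)=D\int_{t_2}^{t_1}m_{b'}'(r)\,dr$. Then $|H(2b)|\le0.81|H(b)|$, and the constraints at levels $2b$ and $b$ give
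\[
|\omega_1-\omega_2|\le12kb+|H(2b)|\le12kb+0.81\big(|\omega_1-\omega_2|+6kb\big).
\]
Hence $|\omega_1-\omega_2|\le100kb$.
\end{proof}

From now on take $\sigma=1$. Rescaling multiplies the dyadic grid by a constant, which does not affect the arguments. The function $f_b$ is even, and $|f_b''(z)|\le14\cdot\mathbf 1\{z^2>b\}$. Lemma~\ref{lem:conc} with $B=0$ and $\lambda=\rho$ gives
\[
\E\Delta_b(1)^2\le C\rho^2e^{-b/2},\qquad\|\Delta_b(1)\|_{L^p}\le Cp\rho .
\]
Each of these bounds shows that the hypothesis of Lemma~\ref{lem:det} holds with $t=1$ and probability at least $1-e^{-x}$, for a suitable $b$. With the first, take $b=C(\log(e+\rho/k)+x)$ and use Chebyshev's inequality and a union bound. With the second, take $b=1\vee(C_1\rho x/k)$ and apply Markov's inequality to $\sum_{b'\ge b}|\Delta_{b'}(1)|/b'$, whose $L^{2x}$ norm is at most $C\rho x/b$. Thus, with probability at least $1-2e^{-x}$,
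\begin{equation}\label{Wtilde}
|\tilde W-W|\le\min\Big\{Ck\big(\log(e+\rho/k)+x\big),\ 200\,(k\vee C_1\rho x)\Big\}.
\end{equation}
The first term gives \eqref{up1} for $k\le\rho$, and the second gives it for $k>\rho$.

Now let $\delta>0$. By Theorem~\ref{thm:sigma} and Lemma~\ref{lem:conc}, outside a further event of probability $2e^{-x}$ we have $D|\hat\sigma^2-1|\lesssim\psi_x$ and $|W-D|\lesssim\rho x$. By construction,
\begin{equation}\label{crude}
|\hat W-W|\le|\tilde W-W|+400k\hat\sigma^2\lesssim|\tilde W-W|+k+(k/D)\psi_x .
\end{equation}
If $C_1\rho x\le k$ and $\hat\sigma^2\ge1/2$, then by \eqref{Wtilde} the interval defining $\hat W$ contains $W$. Hence $|\hat W-W|\le|D\hat\sigma^2-W|\lesssim\psi_x$. If either condition fails, then $k\lesssim\psi_x$, and \eqref{Wtilde} and \eqref{crude} again give $|\hat W-W|\lesssim\psi_x$. This is the first bound in \eqref{up2}.

By concavity of the logarithm, $\psi_x\le\delta^{-4}\{k/\log(1+k/\rho)+\rho x\}$. This gives the second bound when $k>\rho$. When $k\le\rho$, it gives $(k/D)\psi_x\lesssim\delta^{-4}kx$, because $\rho\le D$. The second bound then follows from \eqref{Wtilde} and \eqref{crude}.

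Including the last term of \eqref{convert}, the exceptional events have total probability at most $5e^{-x}$. Replacing $x$ by $x+2$ finishes the proof. \qed

\subsubsection{Proof of Theorem~\ref{thm:minimax}}

Let $\ell=\log(ed/\rho)$. If $\delta\le1/2$, then $s\wedge\rho\asymp\rho$ and $\phi^*(s,\rho)\asymp d/\ell$.

\paragraph{Upper bounds.} By \eqref{up1}, $\tilde N$ always attains $d+\rho x$, and its quadratic risk is $O(\sigma^2d)$. This suffices if $\delta\le1/2$ and $\delta^2\ell\le1$. If $\delta\le1/2$ and $\delta^2\ell>1$, then $\log(1+\delta^2s/\rho)\gtrsim\ell$, so $\psi_x\lesssim d/(\delta^2\ell)+\rho x/\delta^3$. In this case also $\rho/\delta\le\rho\sqrt\ell\lesssim d/\ell$. So \eqref{up2} gives both upper bounds. If $\delta$ is bounded below, use the second bound in \eqref{up2} and the inequality $\phi^*(s,\rho)\le d$.

\paragraph{Lower bounds.} We prove the following for $x\ge x_0$, where $\delta_0$ is a small absolute constant:
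\begin{align*}
&\text{(A)}\quad R_x\gtrsim(s\wedge\rho)x&&\text{if }\rho^2\ge2d;\\
&\text{(B)}\quad R_x\gtrsim\phi^*(s,\rho)&&\text{always};\\
&\text{(C)}\quad R_x\gtrsim\min\{d,\ d/(\delta^2\ell)\}&&\text{if }\delta\le\delta_0;\\
&\text{(D)}\quad R_x\gtrsim\min\{d,\ \rho x/\delta^3\}&&\text{if }\delta\le\delta_0\text{ and }\rho^2\ge2d.
\end{align*}
Adding these bounds gives (ii). By Markov's inequality the minimax risk is at least $e^{-x_0}R_{x_0}$, so (B) and (C) give (i). Bound (B) is the one obtained in \cite{WYT}; we include a proof in the form needed here.

We use the device of perfectly correlated blocks from \cite{WYT}. Let $r=1\vee\lfloor\rho^2/(2d)\rfloor$ and $n=\lceil d/r\rceil$, so that $n\asymp d^2/\rho^2$ and $r\sqrt n\asymp\rho$. Split the $d$ coordinates into $n-1$ blocks of size $r$ and a last block of size at most $r$. We \emph{lift} a vector in $\R^n$ by repeating its $l$th entry on the $l$th block. The lift of $\tilde Y\sim\cN(\tilde\theta,\sigma^2I_n)$ follows model \eqref{model} with $\|\Sigma\|_F^2\le rd\le\rho^2$.

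\paragraph{Proof of (A).} Let $\sigma=1$. Let the noise be constant on one set of $r'=\lfloor s\wedge(\rho/\sqrt2)\rfloor$ coordinates and independent elsewhere. Then $\|\Sigma\|_F^2\le d+r'^2\le\rho^2$. Compare $\theta=0$ with the vector equal to $\sqrt x$ on this set and zero elsewhere, whose squared norm is $r'x$. Every test between them has an error probability at least $\Prob(Z>\sqrt x/2)$, which exceeds $e^{-x}$ for $x\ge x_0$.

\paragraph{Proof of (B).} We use \cite[Proposition 3(ii)]{CCNT} with an indicator loss. It provides absolute constants $c,c'>0$ such that, for $1\le j\le n$ and $\tilde Y\sim\cN(\tilde\theta,\sigma^2I_n)$,
\begin{equation}\label{iid}
\inf_{\hat T}\ \sup_{\|\tilde\theta\|_0\le j,\ \sigma>0}\Prob\Big((\hat T-\|\tilde\theta\|_2)^2\ge c\sigma^2\phi^*(j,\sqrt n)\Big)\ge c'.
\end{equation}
With $n=d$ and $j=s$, this proves (B) for $\rho^2<2d$. Let $\rho^2\ge2d$. The range $\rho/2<s<4\rho$ is covered by (A).

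For $s\le\rho/2$, let $\sigma=1$ and $j=\lfloor\rho/(2s)\rfloor$. Let the noise be constant on each of $j$ disjoint sets of size $s$, and otherwise independent. Then $\|\Sigma\|_F^2\le d+js^2\le\rho^2$. Let $\theta$ equal $\sqrt{\log(1+j)}$ on one of these sets, chosen uniformly, and zero elsewhere. The $\chi^2$-divergence of this mixture from the law under $\theta=0$ equals $1$, so the total variation distance is at most $1/2$. Since $\|\theta\|_2^2\asymp\phi^*(s,\rho)$, (B) follows.

For $s\ge4\rho$, let $j=\lfloor s/(4r)\rfloor\le n/4$. Suppose that $\hat T$ has accuracy $R$ in the definition of $R_x$, and let $\tilde Y$ be as in \eqref{iid}. For each $l\le n$, exchange the $l$th and last entries of $\tilde Y$, lift, and apply $\hat T/\sqrt r$. For at least $3n/4$ values of $l$ we have $\tilde\theta_l=0$, and then the lifted mean has norm $\sqrt r\|\tilde\theta\|_2$. By Markov's inequality, the median of the $n$ results is within $\sigma\sqrt{R/r}$ of $\|\tilde\theta\|_2$ with probability at least $1-4e^{-x}$. So \eqref{iid} gives $R\gtrsim r\phi^*(j,\sqrt n)=\phi^*(rj,r\sqrt n)\asymp\phi^*(s,\rho)$.

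\paragraph{Proof of (C).} If $n$ is bounded, then $\rho\asymp d$ and (B) gives $R_x\gtrsim d$. So in (C) and (D) we may assume that $n$ is large, and then $\log n\asymp\ell$. We construct vectors with at least $\delta d$ zero entries. We may therefore increase $\delta$ and assume that $\delta\ge(\log n)^{-1/2}$; at equality, (C) already gives $R_x\gtrsim d$.

We will use a consequence of Chebyshev's inequality. If blocks are marked independently with probability $q\ge2\delta$, then with probability $1-O(\log n/n)$ at most $2qn$ blocks are marked, and they contain at least $qd/2$ coordinates.

As in \cite{CJ,CCNT}, we match characteristic functions on a long interval. We do so by sampling band-limited densities on a lattice. Let $g$ be the density proportional to $(\sin(y/4)/y)^4$. It has finite variance, and its Fourier transform $\hat g$ is non-negative and vanishes outside $[-1,1]$. For $a\ge0$, let $g_a=g*\cN(0,a)$ and $\nu_a(\{j\})=g_a(j)$ for $j\in\mathbb Z$. By Poisson summation, $\nu_a$ is a probability measure with
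\[
\hat\nu_a(u)=\hat g(u)e^{-au^2/2}\quad\text{for }|u|\le\pi .
\]
Its atoms are at most $(2\pi a)^{-1/2}$, and $\nu_a(\{0\})=\frac1{2\pi}\int\hat g(u)e^{-au^2/2}du\ge c_1(1+a)^{-1/2}$.

Define $a$ by $c_1(1+a)^{-1/2}=2\delta$, and let $h=(\log n)^{-1/2}$. Then $a\asymp\delta^{-2}$ is large and $ah^2\le1$. Consider two priors under which $\tilde\theta$ has independent entries:
\[
\tilde\theta_l/h\sim\nu_0,\ \ \sigma^2=1+ah^2;\qquad\qquad\tilde\theta_l/h\sim\nu_a,\ \ \sigma^2=1.
\]
The two characteristic functions of $\tilde Y_l$ agree for $|u|\le\pi/h$, and the second moments are bounded. By Lemma~\ref{lem:tv}, the two laws of the data are at total variation distance $O(1/n)$.

Under both priors, the lifted vector $\theta$ has at least $\delta d$ zeros with probability $1-o(1)$. Under the first, $\|\theta\|_2^2\le Cdh^2$ with probability at least $0.9$. Under the second, $\nu_a(|j|>\sqrt a/2)\ge1/2$, so $\|\theta\|_2^2\ge dah^2/16$ with probability $1-o(1)$. For small $\delta_0$, the norms are separated by $c\sqrt{dah^2}$. Hence $R_x\gtrsim dah^2\asymp d/(\delta^2\ell)$.

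\paragraph{Proof of (D).} By (C), we may assume that $\rho x/\delta^3\ge d/(\delta^2\ell)$. Then $x\gtrsim\sqrt n(\log n)^{-3/2}$, so $x\ge n^{1/3}$. Let
\[
v=c_2\min\{1,\ \rho x/(\delta^3d)\},\qquad z\sim\cN(0,vI_n),
\]
with $c_2\le1$ small. The idea is to let one noise factor produce the smallest entries of $z$. Let $\mathcal I=\{l:|z_l|\le q_\delta\sqrt v\}$, where $\Prob(|Z|\le q_\delta)=2\delta$. Put
\[
\tilde\theta=z\mathbf 1_{\mathcal I^c},\qquad u=z\mathbf 1_{\mathcal I}/\sqrt x .
\]
With probability $1-o(1)$, the lift $\theta$ of $\tilde\theta$ is $s$-sparse, $\|\theta\|_2^2\ge dv/16$, and
\begin{equation}\label{u}
\|u\|_2^2\le C\delta^3nv/x\le\rho/(2r)\lesssim\sqrt n,\qquad\max_lu_l^2\le1/x.
\end{equation}
Call such $z$ typical.

Let $\hat T$ have accuracy $R$, and regard $A=\{|\hat T|\le\sqrt{2R}\}$ as a set of unlifted data. The average of $\cN(z,I_n)$ over $z$ is $\cN(0,(1+v)I_n)$. This law corresponds to $\theta=0$ and $\sigma^2\le2$, so it gives $A$ probability at least $1-e^{-x}$. We can therefore fix a typical $z$ with $\cN(z,I_n)(A)\ge1/2$.

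Now let $\tilde Y_l=\tilde\theta_l+u_lZ+(1-u_l^2)^{1/2}\zeta_l$, with $Z,\zeta_1,\dots,\zeta_n$ independent standard normal. The lift follows model \eqref{model} with $\sigma=1$, unit diagonal, and $\|\Sigma\|_F^2\le rd+r^2\|u\|_2^4\le\rho^2$. The event $Z\in[\sqrt x,\sqrt x+1/n]$ has probability at least $e^{-3x/4}$. On this event, by \eqref{u}, the conditional law $Q_Z$ of $\tilde Y$ satisfies
\[
\mathrm{KL}\big(\cN(z,I_n)\,\|\,Q_Z\big)\lesssim\sum_lu_l^4+\|u\|_2^2/n^2\lesssim n^{1/6}.
\]
The data processing inequality gives $Q(A)\ge\exp\{-(\mathrm{KL}(P\|Q)+\log2)/P(A)\}$ for any $P,Q$. Hence $Q_Z(A)>e^{-x/4}$, and so $\Prob(\tilde Y\in A)>e^{-x}$. Thus $A$ meets the event $|\hat T-\|\theta\|_2|\le\sqrt R$. This forces $3\sqrt R\ge\|\theta\|_2\ge\sqrt{dv}/4$, which is (D). \qed

\subsection{Proofs for Section~\ref{sec:adapt}}

\subsubsection{Proof of Theorem~\ref{thm:adapt}}

Take $\sigma=1$, as before. We intersect a fixed number of events, and choose the constants so that the intersection has probability at least $1-\eta$.

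If $\hat v\ge y$, then the indices with $\xi_i^2\ge y$ have total weight at least $D/2-k\ge D/4$. Hence $\Prob(\hat v\ge y)\le4\Prob(Z^2\ge y)$, and likewise $\Prob(\hat v\le y)\le4\Prob(Z^2\le y)$. We may thus assume that $\hat v\asymp_\eta1$.

\paragraph{The order of $\hat\rho$.} Let $H_j$ be the monic Hermite polynomials for the standard normal law. Put $h_j=D^{-1}\sum_iw_iH_j(\xi_i)$ and $\gamma=\rho_4/D\le1$. We have $\E h_j^2=j!\,D^{-2}\sum_{i,l}w_iw_l\tilde\Sigma_{il}^j$. Therefore
\[
\E h_2^2\le2\gamma,\qquad\E h_4^2=24\gamma^2,\qquad\E h_{2j}^2\le(2j)!\,\gamma^2\quad(j\ge2),
\]
where the first bound uses the Cauchy--Schwarz inequality. By Markov's inequality, we may assume that $h_2^2+\sum_{j\ge2}|h_{2j}|/(2j)!\le C_\eta\gamma$.

Let $\varphi(u)=D^{-1}\sum_iw_i\cos(u\xi_i)$. The generating function of the Hermite polynomials gives $e^{u^2/2}\varphi(u)=1-u^2h_2/2+u^4h_4/24+O_\eta(u^6\gamma)$, uniformly for $0\le u\le1$. Consequently, for $0\le u\le1/2$,
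\begin{equation}\label{cumulant}
e^{2u^2}\big(\varphi(2u)-\varphi(u)^4\big)=\tfrac12u^4P+O_\eta(u^6\gamma),\qquad P=h_4-3h_2^2.
\end{equation}
By hypercontractivity, $\|3h_2^2\|_{L^2}\le27\,\E h_2^2=9|\E P|$. Hence $\sqrt{24}\,\gamma=\|h_4\|_{L^2}\le10\|P\|_{L^2}$, and also $\|P\|_{L^2}\lesssim\gamma$.

The Carbery--Wright inequality \cite[Theorem 8]{CW} states that a non-zero polynomial $P$ of degree at most four in a standard Gaussian vector satisfies $\Prob(|P|\le y\|P\|_{L^2})\le Cy^{1/4}$ for all $y>0$. So we may assume that $|P|\asymp_\eta\gamma$. Choose $u_\eta$ so small that the first term in \eqref{cumulant} dominates at $u=\hat u$. Since $|\hat\varphi-\varphi|\le2k/D$, the statistic $\hat\rho$ is within $10k$ of $D|\varphi(2\hat u)-\varphi(\hat u)^4|$. We conclude that
\begin{equation}\label{rhohat}
\hat\rho+k\asymp_\eta\rho_4+k.
\end{equation}

\paragraph{The errors of the $\tilde W_j$.} Lemma~\ref{lem:det} allows a random $t$, and we use the realized variance. Put $t=1+h_2$ if $|h_2|\le1/2$, and $t=1$ otherwise. Let $b\ge1$. Since $m_b'(1)=\frac12\E f_b''(Z)$, we can write $f_b=m_b(1)+m_b'(1)H_2+f_b^\circ$, where $f_b^\circ$ contains only Hermite polynomials of even degree at least four. Then
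\[
\Delta_b(t)=\sum_iw_if_b^\circ(\xi_i)-D\big[m_b(t)-m_b(1)-m_b'(1)h_2\big].
\]
The sum has $L^2$ norm at most $\rho_4\|f_b(Z)\|_{L^2}\lesssim\rho_4e^{-b/8}$. On $[1/2,3/2]$, both $m_b'(r)=\E[Z^2f'(rZ^2/b)]$ and $m_b''(r)=\E[Z^4f''(rZ^2/b)]/b$ are $O(e^{-b/8})$. So the bracket is $O(h_2^2e^{-b/8})$. This follows from Taylor's formula if $|h_2|\le1/2$, and from $|h_2|\le2h_2^2$ otherwise.

Hence $\E|\Delta_b(t)|\lesssim\rho_4e^{-b/8}$. By Markov's inequality and a union bound, we may assume that $|\Delta_b(t)|\le C_\eta\rho_4e^{-b/16}$ for all dyadic $b\ge1$. Lemma~\ref{lem:det} now gives
\[
|\tilde W_j-W|\le C_\eta k_j\log(e+\rho_4/k_j)\qquad\text{for all }j\ge s.
\]
By \eqref{rhohat}, if $A_\eta$ is large enough then $W\in J_j$ for all $j\ge s$. So $\hat s\le s$, and both $\bar W$ and $W$ lie in $J_s$. By \eqref{rhohat} again, the length of $J_s$ is at most $C_\eta k\log(e+\rho_4/k)$. The result follows from \eqref{convert}. \qed

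\subsubsection{Proof of Theorem~\ref{thm:noadapt}}

We build factor noise that, with probability bounded below, looks like independent noise plus a signal. Let
\[
L=\log d,\qquad m=\lceil L^{7/6}\rceil,\qquad\Lambda=L^{1/12},\qquad U=\frac{\sqrt m}{2\log m},
\]
so that $U/\sqrt L\to\infty$. Let $G\sim\cN(0,I_m)$ and $a=m^{-1}\sum_l(G_l^2-1)$. For a large constant $t$, chosen below, let $E$ be the event
\[
t\le a\sqrt m\le2t,\qquad\sum_lG_l^4\le4m,\qquad\max_l|G_l|\le\log m .
\]
As $d\to\infty$, $\Prob(E)$ tends to $p_t=\Prob(t\le\sqrt2Z\le2t)>0$. All estimates below are uniform over $G\in E$.

\paragraph{A signed mixing density.} On $[-1,1]$, the function $q_0(y)=-\log\cos y-y^2/2$ is smooth and non-negative, and it vanishes to fourth order at $0$. Put $c_l=G_l/\sqrt{ma}$ and $q(z)=\sum_lq_0(c_lz)$, which is defined for $|z|\le2U\sqrt a$. Since $\sum_lc_l^4\le4/t^2\le1$,
\[
|q^{(j)}(z)|\le Ct^{-2}(1+|z|)^4,\qquad0\le j\le16 .
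\]
Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $\nu$ be the real function with Fourier transform
\[
\hat\nu(z)=\chi\big(z/(U\sqrt a)\big)\,e^{-z^2/2-q(z)}.
\]
Then $\int\nu=1$. Since $q\ge0$ and $U\sqrt a\to\infty$, for large $d$ the derivatives of $\hat\nu(z)-e^{-z^2/2}$ of orders $0,\dots,16$ have $L^1$ norm at most $Ct^{-2}$. Hence
\[
\big|\nu(y)-(2\pi)^{-1/2}e^{-y^2/2}\big|\le Ct^{-2}(1+|y|)^{-16}.
\]

\paragraph{Making it almost positive.} Let $\lambda$ have density proportional to $\lambda^{-13}$ on $[1,\Lambda]$, and set $\bar\nu(y)=\E_\lambda[\lambda^{-1}\nu(y/\lambda)]$. Splitting the integral at $\lambda=1\vee|y|$ gives
\[
\E_\lambda\big[\lambda^{-1}(1+|y|/\lambda)^{-16}\big]\le C(1+|y|)^{-13}.
\]
For $|y|\le\Lambda$, restricting to $\lambda\in[y_0,2y_0]$ with $y_0=1\vee(|y|/2)$ gives
\[
\E_\lambda\big[\lambda^{-1}e^{-y^2/(2\lambda^2)}\big]\ge c(1+|y|)^{-13}.
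\]
We can therefore fix an absolute constant $t$ such that
\[
\bar\nu(y)\ge c(1+|y|)^{-13}\ \text{ for }|y|\le\Lambda,\qquad|\bar\nu(y)|\le C(1+|y|)^{-13}\ \text{ for all }y.
\]
Put $h=\sqrt a/(2\Lambda)$. On $E$ we have $h\in[h_0,2h_0]$, where $h_0^2=t/(4\Lambda^2\sqrt m)\asymp L^{-3/4}$. The negative part of $h^{-1}\bar\nu(y/h)$ is bounded by
\[
\omega(y)=Ch_0^{12}|y|^{-13}\mathbf 1\{|y|>h_0\Lambda\}.
\]
The function $\omega$ does not depend on $G$. Its mass is $\pi_0\asymp\Lambda^{-12}=1/L$, and $\int y^2\omega(y)\,dy\asymp h_0^2\Lambda^{-10}$.

\paragraph{The two priors.} Let $\zeta_i$ be standard normal variables, $e_{il}$ uniform signs, and $\lambda_i$ copies of $\lambda$, all independent of each other and of $G$. Put $\kappa_i=\lambda_i/(2\Lambda)\le1/2$. Under the first prior, each coordinate is independently assigned one of three types:
\begin{itemize}
\item with probability $1/8$: $\ \theta_i=0$ and $\varepsilon_i=\kappa_im^{-1/2}\sum_le_{il}G_l+(1-\kappa_i^2)^{1/2}\zeta_i$;
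\item with probability $\pi_0$: $\ \theta_i$ has density $\omega/\pi_0$ and $\varepsilon_i=\zeta_i$;
\item otherwise: $\ \theta_i=0$ and $\varepsilon_i=\zeta_i$.
\end{itemize}
Given everything except $G$ and $\zeta$, this is model \eqref{model} with unit diagonal. With probability $1-o(1)$, the parameter lies in $\Theta(Cd/L,d,d)$ and $\|\theta\|_2^2\le dh_0^2/\Lambda$.

For $G\in E$, the second prior has $\Sigma=I$ and independent entries $\theta_i$ with law
\[
\mu_G(dy)=\Big(\frac1{8h}\bar\nu(y/h)+\omega(y)\Big)dy+\Big(\frac78-\pi_0\Big)\mathrm{Dirac}_0(dy).
\]
This is a probability measure by the choice of $\omega$, and $\mu_G([h,2h])\ge c$. With probability $1-o(1)$, the parameter lies in $\Theta(d/4,d,\sqrt d)$ and $\|\theta\|_2\ge c_3\sqrt d\,h_0$.

Now condition the first prior on $G\in E$ only. The $Y_i$ are then independent and identically distributed. Given $\lambda_i$, a coordinate of the first type has characteristic function
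\[
e^{-(1-\kappa_i^2)u^2/2}\prod_l\cos\big(\kappa_iuG_l/\sqrt m\big).
\]
This is bounded in modulus by $e^{-3u^2/8}$, and for $|u|\le2U$ it equals $e^{-u^2/2}\hat\nu(\lambda_ihu)$. Averaging over $\lambda_i$ and the type, we find that the conditional characteristic function of $Y_i$ agrees on $[-2U,2U]$ with that of $\mu_G*\cN(0,1)$. Both laws have bounded second moments. By Lemma~\ref{lem:tv} with $n=d$, the two laws of $Y$ are at total variation distance $o(1)$.

\paragraph{Conclusion.} Let $\eta_0=p_t/4$. Suppose that $|\hat T-\|\theta\|_2|\le c_3\sqrt d\,h_0/3$ with probability at least $1-\eta_0$ at every point of the two classes. Let $A=\{\hat T\ge c_3\sqrt d\,h_0/2\}$. Under the second prior, $A$ has probability at least $3/4-o(1)$, for every $G\in E$. So under the first prior it has probability at least $3p_t/4-o(1)$. But the assumed accuracy bounds this probability by $\eta_0+o(1)$, a contradiction. \qed

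\end{document}
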